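\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\zk}{\mathcal{Z}_{K}}
\newcommand{\zh}{\widehat{\mathcal{Z}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{Wedge summands and connected summands of moment-angle manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Panov's problem, on the relation between wedge decompositions of
moment-angle complexes and connected sum decompositions of moment-angle
manifolds, for any vertex $v$ of any PL sphere $K$. If $\Z_{K-v}$ is a
co-$H$-space, then each of its wedge decompositions comes from a connected sum
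decomposition of $\zk$, and its homotopy type determines $\zk$ among
moment-angle manifolds of the same dimension. This identifies $\zk$ for
neighbourly spheres of even dimension at least four. Both conclusions fail in
general. We construct two moment-angle manifolds of the same dimension which
are not homotopy equivalent, although deleting a vertex gives homotopy
equivalent moment-angle complexes.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex $K$ on $[m]=\{1,\ldots,m\}$ determines the
\emph{moment-angle complex}
\[\zk=\bigcup_{\sigma\in K}\{z\in(D^{2})^{m}\mid z_{i}\in S^{1}
   \text{ for } i\notin\sigma\}.\]
Write $K_{I}$ for the full subcomplex on $I\subseteq[m]$, and $K-v$ for the
full subcomplex on $[m]-\{v\}$. Simplicial spheres and balls will be PL, with no
ghost vertices. If $K$ is a sphere of dimension $n-1$, then $\zk$ is a
$2$-connected closed manifold of dimension $N=m+n$, called a
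\emph{moment-angle manifold}.

For $\ell$ disjoint points, the moment-angle complex is homotopy equivalent to
a wedge in which $S^{k}$ occurs $(k-2)\binom{\ell}{k-1}$ times, for
$3\leq k\leq\ell+1$ \cite{GT}. For the boundary $K$ of a stacked polytope with
$\ell$ stacks, $\zk$ is a connected sum in which $S^{k}\times S^{N-k}$ occurs
equally often \cite{BM}. Panov asked for an explanation. Theriault \cite{Th}
gave one by choosing a particular stacking order and a particular vertex $v$.
He showed that $\Z_{K-v}$ is homotopy equivalent to the wedge, and that the
inclusion
\[f\colon\Z_{K-v}\longrightarrow\zk\]
has a left inverse and kills exactly one cohomology generator from each product
of spheres.

Much more is now known about when $\zk$ is a connected sum of products of
spheres. Gitler and L\'opez de Medrano \cite{GL} treated even dimensional dual
neighbourly polytopes, Kovyrshina and Panov \cite{KP} found further families,
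and Amelotte \cite{Am} obtained a necessary condition on the vertex deletions.
Stanton and Theriault \cite{ST}, and Amelotte and Briggs \cite{AB}, found large
classes for which the punctured manifold is a wedge of spheres. Membrillo Solis
and Theriault \cite{MT} determined the homotopy type of $\zk$ for neighbourly
spheres of odd dimension, and left the even dimensional case open. Panov's
question, however, makes sense whatever the summands are.
\medskip

\noindent\textbf{Problem}: Let $v$ be a vertex of a sphere $K$. Does every wedge
decomposition of $\Z_{K-v}$ come from a connected sum decomposition of $\zk$?
Do $N$ and the homotopy type of $\Z_{K-v}$ determine $\zk$?
\medskip

We show that both answers are yes when $\Z_{K-v}$ is a co-$H$-space, and that
both are no in general. A \emph{thickening} of a simply-connected finite complex
$C$ is a compact manifold $V\simeq C$ with simply-connected boundary. When $C$
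has, up to isomorphism, exactly one $D$-dimensional thickening contained in
$\mathbb{R}^{D}$, we denote it by $\N^{D}(C)$. The symbol $\cong$ between
manifolds means PL homeomorphism.

\begin{theorem}\label{positive}
Let $v$ be a vertex of a sphere $K$, let $N=\dim\zk$, and suppose that
$\Z_{K-v}$ is a co-$H$-space. Then:
\begin{enumerate}
\item if $\Z_{K-v}\simeq X_{1}\vee\cdots\vee X_{s}$, there are
 $(N+1)$-dimensional thickenings $V_{j}\subset\mathbb{R}^{N+1}$ of the $X_{j}$
 such that $\zk\cong\partial V_{1}\#\cdots\#\partial V_{s}$;
\item up to a homotopy equivalence of its domain, $f$ is the wedge sum of maps
 from $X_{j}$ to the punctured $\partial V_{j}$, for which the composites
 $X_{j}\to V_{j}$ are homotopy equivalences;
\item $\zk\cong\#_{\emptyset\neq I\subseteq[m]-\{v\}}\,
 \partial\N^{N+1}(\Sigma^{|I|+1}|K_{I}|)$;
\item if $v'$ is a vertex of a sphere $K'$ with $\dim\Z_{K'}=N$ and
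 $\Z_{K'-v'}\simeq\Z_{K-v}$, then $\Z_{K'}\cong\zk$.
\end{enumerate}
For polytopal spheres the same statements hold with diffeomorphisms.
\end{theorem}

The hypothesis involves only one vertex, and it allows torsion and nontrivial
attaching maps.

\begin{corollary}\label{neighbourly}
If any $k$ vertices of the sphere $K$ span a face and $\dim K\leq 3k-2$, then
Theorem~\ref{positive} applies at every vertex. In particular, if $K$ is a
neighbourly sphere of dimension $2k\geq4$, then $\zk$ is a connected sum of
products of two spheres and manifolds $\partial\N^{N+1}(S^{j}\cup_{q}e^{j+1})$.
\end{corollary}

Without the co-$H$ hypothesis, part (d) is false, and part (a) is false even for
a spherical summand.

\begin{theorem}\label{negative}
There are spheres $K$ and $K'$, of the same dimension and on the same vertex
set, and a vertex $v$, with the following properties, where $N=\dim\zk$:
\begin{enumerate}
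\item $\Z_{K-v}\simeq\Z_{K'-v}$, and this space has $S^{N-11}$ as a wedge
 summand;
\item $\Z_{K'}$ has $S^{11}\times S^{N-11}$ as a connected summand;
\item $\zk$ is not homotopy equivalent to any manifold having
 $S^{11}\times S^{N-11}$ as a connected summand.
\end{enumerate}
In particular, $\zk$ and $\Z_{K'}$ are not homotopy equivalent.
\end{theorem}

The spheres in Theorem~\ref{negative} are built from a map which is stably
trivial but survives a prescribed number of suspensions. The deletion is
insensitive to the difference between this map and the constant map, while the
manifold detects it. Sections~\ref{sec:deletion} and~\ref{sec:top} prepare for
Theorem~\ref{positive}, Sections~\ref{sec:wedge} and~\ref{sec:unions} prepare
for Theorem~\ref{negative}, and the proofs are completed in
Section~\ref{sec:panov}.

\section{Preliminary results}\label{sec:prelim}

Write $\{C,Z\}$ for stable homotopy classes. A bound on the dimension of a
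space refers to some $CW$-complex of its homotopy type. We use Freudenthal's
Theorem in the following form: if $Z$ is $(c-1)$-connected, then
$[C,Z]\to\{C,Z\}$ is onto when $\dim C\leq2c-1$ and bijective when
$\dim C\leq2c-2$.

Let $Z$ be a simply-connected finite complex with commuting pointed idempotent
self-maps $e_{1},\ldots,e_{m}$. A homology or cohomology class has
\emph{support} $I$ if it is killed by $e_{i}$ for $i\in I$ and fixed by $e_{i}$
for $i\notin I$. Reduced homology is the direct sum of the subgroups $H_{I}$ of
classes of support $I$, and the projection onto $H_{I}$ is
\[p_{I}=\prod_{i\in I}(1-e_{i})\prod_{i\notin I}e_{i}.\]

\begin{lemma}\label{support}
The space $\Sigma\Omega Z$ has a wedge summand $T_{I}$ whose reduced homology
is the part of support $I$. With field coefficients, there is a spectral
sequence converging to $\widetilde{H}_{*+1}(T_{I})$ from
\[\bigoplus_{j\geq1}\ \bigoplus_{I_{1}\cup\cdots\cup I_{j}=I}
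   \Sigma^{-1}H_{I_{1}}\otimes\cdots\otimes\Sigma^{-1}H_{I_{j}}.\]
Its differentials increase $j$, and its edge map to the term $j=1$ is induced
by the evaluation $\Sigma\Omega Z\to Z$.
\end{lemma}

\begin{proof}
The suspension coordinate realizes $p_{I}$ as a self-map of $\Sigma\Omega Z$.
This space is the wedge of the telescopes of $p_{I}$ and $1-p_{I}$, and $T_{I}$
is the first of these. Now apply $p_{I}$ to the Eilenberg--Moore spectral
sequence for $\Omega Z$, on which the $e_{i}$ act by naturality.
\end{proof}

The next lemma will be used to compare two unrelated wedge decompositions.

\begin{lemma}\label{ring}
Let $U$ be a ring whose additive group is finitely generated, and let $t\geq1$.
Let $1=\sum\epsilon_{a}=\sum\pi_{j}$ be two decompositions into orthogonal
idempotents. Then there is a unit $u\in U$ such that each $u\pi_{j}u^{-1}$ lies
in $tU+\sum_{a}\epsilon_{a}U\epsilon_{a}$.
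\end{lemma}

\begin{proof}
Work first in the finite ring $R=U/tU$. Call the elements of
$\sum\epsilon_{a}R\epsilon_{a}$ diagonal, and call a product of units
$1+\epsilon_{a}x\epsilon_{b}$, $a\neq b$, elementary. Refine both
decompositions to primitive idempotents. By the Krull--Schmidt Theorem the
refinements are conjugate, so there is a unit $g$ with every $g\pi_{j}g^{-1}$
diagonal.

Let $\epsilon=\epsilon_{1}$. We have
\[\epsilon=(\epsilon g\epsilon)(\epsilon g^{-1}\epsilon)
   +\epsilon g(1-\epsilon)g^{-1}\epsilon.\]
The finite ring $\epsilon R\epsilon$ has stable rank one. So for some
$z\in\epsilon R\epsilon$, the $(\epsilon,\epsilon)$ corner of
$g(1+(1-\epsilon)g^{-1}z)$ is invertible in $\epsilon R\epsilon$. Clear the
rest of its row and column by elementary units, and repeat in
$(1-\epsilon)R(1-\epsilon)$. As diagonal units normalize the elementary group,
we obtain $g=de$ with $d$ diagonal and $e$ elementary. Then each
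$e\pi_{j}e^{-1}$ is diagonal, and $e$ lifts to a unit of $U$.
\end{proof}

We also need two classical results. Both hold in the PL and smooth categories.

\begin{theorem}[{Wall \cite{W1}}]\label{wall}
Let $C$ be a $c$-connected finite complex of dimension at most $e$, where
$c\geq1$, and let $D\geq\max(6,\,e+3,\,2e-c+1)$. Then $C$ has a $D$-dimensional
thickening contained in $\mathbb{R}^{D}$, and any two are isomorphic as oriented
manifolds. \qed
\end{theorem}

For example, $\N^{D}(S^{k})=S^{k}\times D^{D-k}$ when $D\geq\max(6,k+3)$.

\begin{theorem}[{Codimension one splitting \cite{Br}, \cite[\S12A]{W2}}]\label{split}
Let $V$ be a compact manifold of dimension at least $7$. Let $h$ be a homotopy
equivalence from $(V,\partial V)$ to a boundary connected sum of finite
Poincar\'e pairs $(X_{j},P_{j})$, with all $X_{j}$ and $P_{j}$
simply-connected. Then $V$ is a boundary connected sum of manifolds $V_{j}$,
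and $h$ is homotopic to a boundary connected sum of homotopy equivalences
$(V_{j},\partial V_{j})\to(X_{j},P_{j})$. \qed
\end{theorem}

\section{Deleting a vertex from a sphere}\label{sec:deletion}

Fix a sphere $K$ of dimension $n-1$ on $[m]$, and let $M=\zk$ and $N=m+n$. If
$N<6$ then $K$ is the boundary of a simplex and $M=S^{N}$, so assume that
$N\geq6$. Write $\bar{I}=[m]-I$.

Let $e_{i}\colon M\to M$ set the coordinate $z_{i}$ equal to $1$. For
$I\neq\emptyset$, projection gives a map
\[q_{I}\colon M\longrightarrow
  \zh_{I}=\Z_{K_{I}}\Big/\bigcup_{i\in I}e_{i}\Z_{K_{I}}
  \simeq\Sigma^{|I|+1}|K_{I}|.\]
By \cite{BBCG}, $q_{I}$ carries the homology of support $I$ isomorphically onto
$\widetilde{H}_{*}(\zh_{I})$ and kills the other supports. Products in $M$
respect the multigrading \cite[\S4.5]{BP}, so Poincar\'e duality carries
cohomology of support $I$ onto homology of support $\bar{I}$. The complex
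$K_{I}$ is a simplex or has dimension at most $|I|-2$, so
\begin{equation}\label{range}
\zh_{I}\text{ is $|I|$-connected, and }\dim\zh_{I}\leq2|I|-1.
\end{equation}
For $I\neq[m]$, the complement of $|K_{I}|$ in $|K|$ deformation retracts to
$|K_{\bar{I}}|$. Hence $\zh_{I}$ and $\zh_{\bar{I}}$ are Spanier--Whitehead
$N$-dual.

If $L$ is a ball, then $\Z_{L}$ is a compact PL manifold whose boundary is
$\Z_{\partial L}$, formed on the vertex set of $L$. As for spheres \cite{Ca},
this holds because it is a cubical complex whose vertex links are iterated
simplicial wedges of $L$. Each $K-i$ is a ball, and
\[M=\partial V^{i},\qquad V^{i}=\Z_{(K-i)*\{i\}}=\Z_{K-i}\times D^{2}.\]
This is the open book structure used in \cite{GL}.

Fix a vertex $v$, and put $W=\Z_{K-v}=e_{v}M$ and $V=V^{v}$. Let
\[M^{\flat}=\{z\in M\mid z_{v}\in[-1,1]\}=\partial(W\times[-1,1]).\]
The pair $(D^{2},S^{1})$ is the reduced suspension of $([-1,1],\{\pm1\})$.
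Therefore
\begin{equation}\label{suspension}
M=(M^{\flat}\times[0,1])/\!\sim,\qquad
(x,0)\sim(x,1)\sim(e_{v}x,t)\ \text{ for all }t.
\end{equation}
In particular $M/W=\Sigma(M^{\flat}/W)$. The following auxiliary fact, proved by
Browder's method \cite{Br}, will allow us to apply Theorem~\ref{wall}.

\begin{lemma}\label{embed}
The manifold $V$ embeds in $\mathbb{R}^{N+1}$.
\end{lemma}

\begin{proof}
Thickening a hemisphere gives an open PL embedding of manifolds with boundary
$(D^{2},S^{1})\times\mathbb{R}\to([0,\infty),0)\times\mathbb{R}^{2}$. Applied in
each coordinate, it embeds $V^{i}\times\mathbb{R}^{m}$ as an open subset of
$O_{i}\times\mathbb{R}^{2m}$, where $O_{i}$ is the open cone on the ball
$(K-i)*\{i\}$. The cone $O_{i}$ is a half-space, and the embedding of the
boundary $M\times\mathbb{R}^{m}$ is independent of $i$. So $M$ has one stable
framing which extends over every $V^{i}$.

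Let $Y$ be the wedge of the $\zh_{J}$ with $v\in J\neq[m]$. These maps $q_{J}$
factor through the suspension $M/W$, so they can be added to give
$q\colon M\to Y$. By the Mayer--Vietoris sequence, the union of $V$ with the
mapping cylinder of $q$ is homotopy equivalent to $S^{N+1}$. Hence $(Y,M)$ is a
Poincar\'e pair. Each $q_{J}$ extends over $V^{i}$ for $i\notin J$, so the class
of $(M,q)$ in
\[\Omega^{fr}_{N}(Y)=\Omega^{fr}_{N}\oplus
  \bigoplus_{J}\widetilde{\Omega}^{fr}_{N}(\zh_{J})\]
is zero. A framed null bordism gives a degree one normal map $(C,M)\to(Y,M)$.
Its surgery obstruction relative to $M$ equals that of $V\cup C\to S^{N+1}$, and
so vanishes once $C$ is replaced by its connected sum with $-(V\cup C)$. After
surgery on the interior of $C$, the manifold $V\cup C$ is a homotopy sphere.
Removing a point from the interior of $C$ leaves $\mathbb{R}^{N+1}$.
\end{proof}

If $K$ is polytopal, then $M$ has a smooth model as a nondegenerate intersection
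of quadrics $\Lambda(|z_{1}|^{2},\ldots,|z_{m}|^{2})=\delta$ \cite{BP,GL}.
Replacing $|z_{i}|^{2}$ by $|z_{i}|^{2}+s$, with $s\geq0$, defines a smooth
manifold with boundary $M$, homotopy equivalent to $V^{i}$ relative to $M$. The
equations frame these manifolds compatibly. Using them in place of the $V^{i}$,
Lemma~\ref{embed} holds smoothly.

\section{The attaching map for the top cell}\label{sec:top}

Throughout this section $W$ is a co-$H$-space. Let $I$ run over the subsets of
$[m]-\{v\}$ with $|I|\geq2$ and $|\bar{I}|\geq2$. For the other nonempty subsets,
both $K_{I}$ and $K_{\bar{I}}$ are contractible. Define double suspensions
\[A_{I}=\Sigma^{|I|}|K_{I}|,\qquad B_{I}=\Sigma^{|\bar{I}|}|K_{\bar{I}}|,\qquad
  A=\bigvee A_{I},\qquad B=\bigvee B_{I}.\]
Adding the maps $q_{I}$ gives a homotopy equivalence $W\to\Sigma A$, as in
\cite[Theorem 1.3]{IK}. Restrict its inverse to $\Sigma A_{I}$ and apply the
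operator $p_{I}$. The result is a map $x_{I}\colon\Sigma A_{I}\to W$ which
induces an isomorphism onto the homology of support $I$. We first construct the
dual maps.

\begin{lemma}\label{dual}
There is a map $j_{I}\colon B_{I}\to M^{\flat}$ which induces an isomorphism
onto the homology of support $\bar{I}$, and for which $e_{v}j_{I}$ is null
homotopic.
\end{lemma}

\begin{proof}
The manifold $M^{\flat}$ is stably parallelizable, so $M^{\flat}_{+}$ is its own
$(N-1)$-dual. The dual of $q_{I}\colon M^{\flat}_{+}\to\Sigma A_{I}$ is a stable
map $\lambda\colon B_{I}\to M^{\flat}_{+}$. The isomorphism
$H_{*}(M^{\flat},W)\cong H_{*+1}(M,W)$ is $H^{*}(W)$-linear, and it preserves
supports and fundamental classes. So by Poincar\'e duality in $M$, $\lambda$
induces an isomorphism onto the homology of support $\bar{I}$.

Cover $W$ by two open sets $U_{1},U_{2}$ which are contractible in $W$. Cut
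$M^{\flat}$ along a hypersurface into compact submanifolds
$Q_{i}\subset e_{v}^{-1}(U_{i})$. The map $q_{I}$ is null homotopic on $Q_{2}$.
The inclusion of $Q_{2+}$ is dual to the collapse
$M^{\flat}_{+}\to M^{\flat}/Q_{1}$, so $\lambda$ lifts stably to $Q_{1+}$. The
subsets $z_{v}>-1$ and $z_{v}<1$ of $Q_{1}$ deform into $U_{1}\times\{1\}$ and
$U_{1}\times\{-1\}$, and so are contractible in $M^{\flat}$. Thus
$Q_{1}\to M^{\flat}$ has category at most one, and it lifts to
$\Sigma\Omega M^{\flat}$. Hence $\lambda$, regarded as a stable map to
$M^{\flat}$, lifts to $\Sigma\Omega M^{\flat}$.

A nonzero class of support $J$ in $\widetilde{H}_{*}(M^{\flat})$ has degree at
least $|J-\{v\}|+1$. By Lemma~\ref{support}, the summand $T_{\bar{I}}$ of
$\Sigma\Omega M^{\flat}$ is $(|\bar{I}|-1)$-connected. Since
$\dim B_{I}\leq2|\bar{I}|-2$, the component of the lift in $T_{\bar{I}}$
desuspends. Its composite $j$ with $T_{\bar{I}}\to M^{\flat}$ satisfies
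$j_{*}=p_{\bar{I}}\lambda_{*}=\lambda_{*}$. Take $j_{I}=j-e_{v}j$.
\end{proof}

Choose a closed $(N-1)$-disc $D\subset M^{\flat}$ disjoint from every
$e_{i}M^{\flat}$. Let $M^{\circ}$ be the image of
$(M^{\flat}-\operatorname{int}D)\times[0,1]$ in (\ref{suspension}). Then
$M=M^{\circ}\cup_{\omega}e^{N}$. Since $e_{i}M\subset M^{\circ}$,
\begin{equation}\label{null}
e_{i}\omega=0\ \text{ in }\pi_{N-1}(M^{\circ})\text{ for all }i\in[m].
\end{equation}
Pinching the interval gives $\nabla\colon M^{\circ}\to M^{\circ}\cup_{W}M^{\circ}$.
Call a map $g\colon\Sigma C\to M^{\circ}$ \emph{primitive} if $\nabla g$ is the
sum of the two copies of $g$.

Suppose given $j\colon C\to M^{\flat}-\operatorname{int}D$ and a null homotopy
of $e_{v}j$ in $W$. Define $\widehat{\jmath}\colon\Sigma C\to M^{\circ}$ by using
$j\times1$ on $C\times[0,1]$ and the null homotopy on the cones at both ends.
This map is primitive, since the equator of $\nabla\widehat{\jmath}$ can be capped
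by the same null homotopy. Taking $C=\partial D$, with the null homotopy
$e_{v}|_{D}$, shows that $\omega$ is primitive.

As $\dim B_{I}\leq N-4$, the map $j_{I}$ can be moved off $D$. Put
$y_{I}=p_{\bar{I}}\widehat{\jmath}_{I}\in[\Sigma B_{I},M^{\circ}]$. This is primitive,
because $e_{v}\widehat{\jmath}_{I}=0$ and the other $e_{i}$ commute with $\nabla$. It
induces an isomorphism onto the homology of support $\bar{I}$. So the maps
$x_{I}$ and $y_{I}$ give a homotopy equivalence
\[\Sigma A\vee\Sigma B\simeq M^{\circ}.\]

The space $A_{I}\wedge B_{I}$ is $(m-1)$-connected and $N\leq2m-1$. So the
duality between $A_{I}$ and $B_{I}$ is represented by a map
$\mu_{I}\colon S^{N-2}\to A_{I}\wedge B_{I}$. Let
$\mu=\sum\mu_{I}\colon S^{N-2}\to A\wedge B$, and define
\[P(\mu)=(\Sigma A\vee\Sigma B)\cup_{[\iota_{1},\iota_{2}]\circ\Sigma\mu}e^{N},\]
where $[\iota_{1},\iota_{2}]$ is the Whitehead product of the inclusions. In the
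next proof, the use of retractions to eliminate Whitehead products follows an
idea in \cite{MT}.

\begin{proposition}\label{model}
There is a homotopy equivalence $h\colon P(\mu)\to M$ which restricts to a
homotopy equivalence $\Sigma A\to W$, and for which $e_{v}h$ is null homotopic
on $\Sigma B$.
\end{proposition}

\begin{proof}
For a word $w=(I_{1},\ldots,I_{k},I_{0})$ with $k\geq0$, put
\[C_{w}=A_{I_{1}}\wedge\cdots\wedge A_{I_{k}}\wedge B_{I_{0}},\qquad
  h_{w}=[x_{I_{1}},[\ldots,[x_{I_{k}},y_{I_{0}}]]],\]
and $s(w)=I_{1}\cup\cdots\cup I_{k}\cup\bar{I}_{0}$. The space $C_{w}$ is
$(|s(w)|-1)$-connected. By \cite{Gr}, the homotopy fibre of
$e_{v}\colon M^{\circ}\to W$ is $F=\bigvee_{w}\Sigma C_{w}$, included by the maps
$h_{w}$. The fibre of $M^{\circ}\cup_{W}M^{\circ}\to W$ is $F\vee F$. Both
fibrations have sections, so both fibre inclusions are injective on homotopy
classes of maps from suspensions.

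Each $h_{w}$ is primitive, by bilinearity of Whitehead products. Therefore
$\nabla$ induces the suspension comultiplication $F\to F\vee F$. By (\ref{null}),
$\omega$ lifts to $F$, and as $\omega$ is primitive the lift is a co-$H$-map. It
is thus the sum of its projections $\gamma_{w}\in\pi_{N-1}(\Sigma C_{w})$, so
\[\omega=\sum_{w}h_{w}\gamma_{w}.\]
Now $e_{i}h_{w}$ is null if $i\in s(w)$, and equals $h_{w}$ otherwise. By
(\ref{null}) and injectivity, $\gamma_{w}=0$ unless $s(w)=[m]$.

If $s(w)=[m]$ then $k\geq1$, and $w=(I,w')$ with $s(w')\supseteq\bar{I}$. By
duality, $\gamma_{w}$ is stably equal to $\Sigma((1\wedge g_{w})\mu_{I})$ for some
$g_{w}\in\{B_{I},C_{w'}\}$. The map $g_{w}$ desuspends, because $C_{w'}$ is
$(|\bar{I}|-1)$-connected and $\dim B_{I}\leq2|\bar{I}|-2$. The equality holds
unstably, because $\Sigma C_{w}$ is $m$-connected. It follows that
\[\omega=\sum_{I}[x_{I},y'_{I}]\circ\Sigma\mu_{I},\qquad
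  y'_{I}=\sum_{w'}h_{w'}\circ\Sigma g_{(I,w')}.\]
So the maps $x_{I}$ and $y'_{I}$ extend to a map $h\colon P(\mu)\to M$ of degree
one. By Poincar\'e duality in $M$, $h$ is onto in homology. The two spaces have
isomorphic finitely generated homology groups, so $h$ is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{diagonal}
Suppose that $W\simeq X_{1}\vee\cdots\vee X_{s}$. Then there are homotopy
equivalences $\alpha\colon A\to\bigvee A_{j}$ and $\beta\colon B\to\bigvee B_{j}$,
with $\Sigma A_{j}\simeq X_{j}$, and maps
$\mu_{j}\colon S^{N-2}\to A_{j}\wedge B_{j}$, such that
$\Sigma((\alpha\wedge\beta)\mu)=\sum_{j}\Sigma\mu_{j}$. Consequently
$\Sigma\alpha\vee\Sigma\beta$ extends to a homotopy equivalence
\[P(\mu)\simeq P(\mu_{1})\#\cdots\#P(\mu_{s}).\]
\end{proposition}

\begin{proof}
Let $R$ be the set of pairs $(a,b)\in[A,A]\times[B,B]$ of suspension maps with
\begin{equation}\label{adjoint}
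\Sigma((a\wedge1)\mu)=\Sigma((1\wedge b)\mu).
\end{equation}
This is a ring with product $(a,b)(a',b')=(aa',b'b)$. Consider the homomorphism
$R\to\{A,A\}$ sending $(a,b)$ to $a$. It has three properties.

First, its kernel is nil. If $a$ is stably trivial then so is its dual $b$. A
homologically trivial self-map of a simply-connected finite complex has a
contractible telescope, so one of its iterates is null homotopic.

Second, its image contains each $\{A_{I},A_{I}\}$. By (\ref{range}) and
Freudenthal's Theorem, a stable self-map of $A_{I}$ and its dual are both
represented by suspensions. The two sides of (\ref{adjoint}) then lie in
$\pi_{N-1}(\Sigma A_{I}\wedge B_{I})$, which is stable.

Third, its image has finite index. The spaces
$\Sigma^{|J|-1}|K_{J}|$ involved are rationally wedges of spheres. So a nonzero
multiple of any element of $\{A_{I},A_{I'}\}$, and the same multiple of its
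dual, are represented by suspensions. The difference between the two sides of
(\ref{adjoint}) is then the suspension of a homologically trivial class, so it
has finite order. A further multiple satisfies (\ref{adjoint}).

Choose $t\geq1$ so that the image contains $t\{A,A\}$. Let $U\subseteq\{A,A\}$
be the image of $[\Sigma A,\Sigma A]$. This subring contains the projections
onto the $\Sigma A_{I}$ and the projections $\pi_{j}$ onto the $X_{j}$.
Lemma~\ref{ring} gives a unit $u\in U$ such that all the $u\pi_{j}u^{-1}$ lie in
the image of $R$. As the kernel is nil, they lift to orthogonal idempotents
$(a_{j},b_{j})\in R$ with sum $1$.

Let $\alpha_{j}\colon A\to A_{j}$ and $\beta_{j}\colon B\to B_{j}$ be the maps to
the telescopes of $a_{j}$ and $b_{j}$. Their sums $\alpha$ and $\beta$ are
homotopy equivalences. So is the restriction of $\Sigma\alpha_{j}\circ u$ to
$X_{j}$. Since $\alpha_{j}=\alpha_{j}a_{j}$ and $\beta_{k}=\beta_{k}b_{k}$,
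equation (\ref{adjoint}) gives
\[\Sigma((\alpha_{j}\wedge\beta_{k})\mu)
 =\Sigma((\alpha_{j}a_{j}a_{k}\wedge\beta_{k})\mu)=0\qquad(j\neq k).\]
Take $\mu_{j}=(\alpha_{j}\wedge\beta_{j})\mu$.
\end{proof}

\section{Maps into a wedge}\label{sec:wedge}

We now turn to Theorem~\ref{negative}. The notation in this section and the next
is independent of that above. We show that a map into $X\vee S^{y}$ which lies
over a large product of spheres $X$ is severely restricted. Limits are homotopy
limits, and group actions on spectra are taken in the Borel sense.

For a pointed space $X$ and $x\in X$, let $\Omega_{x}$ be the space of paths from
the basepoint to $x$. The homotopy fibre of $X\vee S\to X$ over $x$ is
$\Omega_{x+}\wedge S$. Fix $d\geq1$. For a homotopy functor $\Phi$ from pointed
spaces to pointed spaces, define
\[\T\Phi(S)=\lim_{x\in S^{d}}\Phi(\Omega_{x+}\wedge S).\]
Evaluating at the basepoint and collapsing $\Omega_{*}$ to a point gives
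$\epsilon\colon\T\Phi\to\Phi$. The iterate $\epsilon^{r}\colon\T^{r}\Phi\to\Phi$
is the same construction for $(S^{d})^{r}$.

Let $\mathsf{P}_{k}$ be the $k$th stage of the Goodwillie tower of the identity
\cite{Go}. We need two facts about it. The fibre of
$\mathsf{P}_{k}S\to\mathsf{P}_{k-1}S$ is
$\Omega^{\infty}(\partial_{k}\wedge S^{\wedge k})_{h\Sigma_{k}}$, for a spectrum
$\partial_{k}$ with a $\Sigma_{k}$-action. If $S$ is simply-connected, the
connectivity of $S\to\mathsf{P}_{k}S$ tends to infinity with $k$.

\begin{lemma}\label{nil}
For each $k$ there is an $r$ such that the natural transformation
$\epsilon^{r}\colon\T^{r}\mathsf{P}_{k}\to\mathsf{P}_{k}$ is null.
\end{lemma}

\begin{proof}
Suppose that $\Phi_{1}\to\Phi\to\Phi_{2}$ is a fibre sequence, and that
$\epsilon^{r_{i}}$ is null for $\Phi_{i}$. Then $\epsilon^{r_{2}}$ for $\Phi$
lifts to $g\colon\T^{r_{2}}\Phi\to\Phi_{1}$, and
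$g\circ\epsilon^{r_{1}}=\epsilon^{r_{1}}\circ\T^{r_{1}}g$ is null. So it suffices
to treat the layers of the tower. A finite limit of spectra commutes with smash
products and homotopy orbits. Thus it suffices to show that some smash power of
the evaluation
\[\epsilon_{k}\colon\theta_{k}=\lim_{x\in S^{d}}\Sigma^{\infty}_{+}(\Omega_{x})^{k}
  \longrightarrow S^{0}\]
is $\Sigma_{k}$-equivariantly null. We use induction on $k$ and the Euler class
argument familiar from equivariant nilpotence theorems.

Let $\rho$ be the sum of $d$ copies of the reduced permutation representation of
$\Sigma_{k}$, and let $a\colon S^{0}\to S^{\rho}$ be the inclusion. A point
$x\in S^{d}$ defines a pointed map $\iota_{x}\colon S^{0}\to S^{d}$, and the
composite $\Omega_{x+}\to S^{0}\to S^{d}$ is null, naturally in $x$. Its $k$th
smash power is
\[(\Omega_{x})^{k}_{+}\longrightarrow S^{0}\xrightarrow{\ \iota_{x}\ }S^{d}
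  \xrightarrow{1\wedge a}S^{d}\wedge S^{\rho},\]
so this is equivariantly null, naturally in $x$. Stabilize and take the limit
over $x$. The limit of the $\iota_{x}$ is a map
$S^{0}\vee S^{-d}\to S^{d}\vee S^{0}$. Its component in $S^{0}$ is the identity
on $S^{0}$ and zero on $S^{-d}$, which is evaluation at the basepoint. Hence
$a\epsilon_{k}=0$, and $\epsilon_{k}$ factors through $S(\rho)_{+}\to S^{0}$,
where $S(\rho)$ is the unit sphere. For $k=1$ this says that $\epsilon_{1}=0$.

For $k>1$, each isotropy group $H$ of $S(\rho)$ is conjugate into
$\Sigma_{j}\times\Sigma_{k-j}$ for some $0<j<k$. As an $H$-map, $\epsilon_{k}$
factors through $\epsilon_{j}$. By induction, a smash power of $\epsilon_{k}$
becomes null on smashing with $(\Sigma_{k}/H)_{+}$. This property is preserved by
cofibre sequences, so $\epsilon_{k}^{\wedge r}\wedge S(\rho)_{+}$ is null for
some $r$. The map $\epsilon_{k}^{\wedge(r+1)}$ factors through it.
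\end{proof}

Let $L$ be a finite simplicial complex with vertex set $L_{0}$. From now on
$\sigma$ denotes a nonempty face. For $r\geq1$ let
$X=(S^{d})^{L_{0}\times[r]}$, and let $X_{\sigma}\subseteq X$ be the subproduct
indexed by $\sigma\times[r]$.

\begin{proposition}\label{rigid}
Let $y\geq2$. Let $G_{\sigma}$ be subcomplexes of a finite complex $G$, with
$G_{\sigma'}\subseteq G_{\sigma}$ whenever $\sigma\subseteq\sigma'$. If $r$ is
large enough, the following holds. For any map
\[\phi\colon(*\times G)\cup\bigcup_{\sigma}X_{\sigma}\times G_{\sigma}
  \longrightarrow X\vee S^{y}\]
whose component in $X$ is homotopic to the projection, the composite
\[\bigcup_{\sigma}|\sigma|\times G_{\sigma}\longrightarrow G
  \xrightarrow{\ \phi\ }X\vee S^{y}\longrightarrow S^{y}\]
is null homotopic.
\end{proposition}

\begin{proof}
The domain of the composite is $\operatorname{hocolim}G_{\sigma}$. Choose $k$ so
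that the connectivity of $S^{y}\to\mathsf{P}_{k}S^{y}$ exceeds its dimension. It
is enough to find a null homotopy in $\mathsf{P}_{k}S^{y}$. Let $r_{0}$ be given
by Lemma~\ref{nil}, let $l=\dim L+1$, and take $r\geq lr_{0}$.

For $0\leq j\leq l$, let $X^{(j)}$ and $X^{(j)}_{\sigma}$ be the subproducts
indexed by $L_{0}\times[jr_{0}]$ and $\sigma\times[jr_{0}]$. Define contravariant
diagrams
\[\Gamma^{j}_{\sigma}=\lim_{x\in X^{(j)}_{\sigma}}
   \mathsf{P}_{k}(\Omega_{x+}\wedge S^{y}),\]
where the paths are taken in $X^{(j)}$. Restricting sections and projecting paths
gives maps $\Gamma^{j}\to\Gamma^{j-1}$, and $\Gamma^{0}$ is constant at
$\mathsf{P}_{k}S^{y}$. Each map $\Gamma^{j}_{\sigma}\to\Gamma^{j-1}_{\sigma}$ is
null. Indeed, by first retaining the $r_{0}$ new coordinates at one vertex of
$\sigma$, we factor it through the map
\[\lim_{x\in X^{(j-1)}_{\sigma}}\T^{r_{0}}\mathsf{P}_{k}(\Omega_{x+}\wedge S^{y})
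  \longrightarrow\Gamma^{j-1}_{\sigma}\]
induced by $\epsilon^{r_{0}}$.

Replace $X\vee S^{y}\to X$ by a fibration, and deform $\phi$ to a map over $X$.
Its adjoints give a map of pointed diagrams $G_{\sigma+}\to\Gamma^{l}_{\sigma}$,
whose composite to $\Gamma^{0}$ induces the map in question. The bar resolution
of $\sigma\mapsto G_{\sigma+}$ has a filtration with $l$ quotients, each a wedge
of free diagrams. A map from a free diagram becomes null after composing with an
objectwise null map. By induction on $j$, the composite to $\Gamma^{l-j}$
therefore factors through the quotient by the first $j$ stages of the
filtration. For $j=l$ it is null.
\end{proof}

\section{Two unions of products of spheres}\label{sec:unions}

\begin{lemma}\label{late}
There is a finite connected complex $C$ and a stably trivial map
$b\colon C\to S^{3}$ such that $\Sigma^{8}b$ is essential.
\end{lemma}

\begin{proof}
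McGibbon \cite{Mc} proved that the space of pointed maps from a connected infinite
loop space with torsion fundamental group to the profinite completion of a finite
nilpotent complex is weakly contractible. Let $T$ be the eightfold loop space of
the profinite completion of $S^{11}$. Then
$\operatorname{Map}_{*}(QS^{2},T)\simeq*$, where
$Q=\Omega^{\infty}\Sigma^{\infty}$.

Let $H$ be the homotopy fibre of $S^{3}\to QS^{3}$. The map $H\to S^{3}$ is
stably trivial and has fibre $QS^{2}$. So
$\operatorname{Map}(S^{3},T)\to\operatorname{Map}(H,T)$ is a weak equivalence, by
Zabrodsky's Lemma. Thus the canonical map $S^{3}\to T$ remains essential on $H$.
There are no essential phantom maps into the profinite space $T$, so it remains
essential on a finite connected subcomplex $C$ of $H$.
\end{proof}

Take $b$ to be a simplicial map $C\to\partial\Delta^{4}$, where $\Delta^{4}$ has
vertex set $[5]$. Let $L$ be the cone on $C$. For a face $\sigma$ of $L$, put
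$\tau(\sigma)=b(\sigma)$ if $\sigma\in C$, and $\tau(\sigma)=[5]$ otherwise.

We use the standard inclusions
$S^{1}\subset D^{2}\subset S^{3}\subset D^{4}\subset S^{5}\subset\cdots$. Let
$U=(S^{17})^{6}$, with coordinates $z_{0},\ldots,z_{5}$, and define subspaces
\begin{align*}
Y&=\{z\in(S^{15})^{6}\mid z_{i}\in S^{1}\text{ for some }i\in[5]\},\qquad
  Y_{0}=Y\cap(D^{4})^{6},\\
F_{\sigma}&=\{z\in(S^{3})^{6}\mid z_{i}\in S^{1}\text{ for all }
  i\in\{0\}\cup\tau(\sigma)\}.
\end{align*}
Let $F'_{\sigma}$ be obtained from $F_{\sigma}$ by interchanging $z_{0}$ and
$z_{1}$. Both lie in $Y_{0}$. The inclusion $Y_{0}\to Y$ is $14$-connected and has
a left inverse, and $Y\to U$ is null homotopic. Put
$Z=\bigcup_{\sigma}|\sigma|\times F_{\sigma}$. Let $\gamma\colon Z\to Y_{0}$ be the
projection, and let $\gamma'$ be the projection followed by the interchange.

We will use the fact that a semialgebraic surjection of compact polyhedra with
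contractible point preimages is a homotopy equivalence.

\begin{lemma}\label{gamma}
We have $Y_{0}\simeq S^{9}$. The map $\gamma'$ is null homotopic. The map $\gamma$
is stably trivial, but $\Sigma^{2}\gamma$ is essential.
\end{lemma}

\begin{proof}
Let $\widetilde{Y}$ consist of the pairs $(t,z)\in\Delta^{4}\times(D^{4})^{6}$ with
$z_{i}\in S^{1}$ whenever $t_{i}>0$. Its projections to $Y_{0}$ and to the join of
five circles have contractible point preimages. The join maps with degree one to
$(\Delta^{4}/\partial\Delta^{4})\wedge S^{5}$. This identifies $Y_{0}$ with
$S^{9}$. The map $\gamma'$ factors through
$D^{4}\times S^{1}\times(D^{4})^{4}\simeq S^{1}$, so it is null homotopic.

Extend $b$ linearly to $|L|\to\Delta^{4}$ by sending the cone point to the
barycentre. This lifts $\gamma$ to $\widetilde{Y}$, and identifies $\gamma$ with
\[Z\xrightarrow{\ \kappa\ }(|L|/|C|)\wedge S^{5}
  \xrightarrow{\Sigma b\wedge1}S^{4}\wedge S^{5}.\]
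Here $\kappa$ collapses the part over $|C|$, and elsewhere
$\kappa(t,z)=t\wedge z_{1}\wedge\cdots\wedge z_{5}$. Thus $\gamma$ is stably
trivial. By Lemma~\ref{late}, it remains to show that $\Sigma\kappa$ has a right
homotopy inverse.

Let $Z_{1}\subset Z$ be the subspace on which $z_{0}=1$ and all $z_{i}\in D^{2}$.
It carries commuting retractions $e_{1},\ldots,e_{5}$, setting a coordinate equal
to $1$. Collapsing their images one at a time shows that
$Z_{1}\to Z_{1}/\bigcup e_{i}Z_{1}$ has a right homotopy inverse after suspension.
The part of this quotient over $|C|$ is contractible, since for $\sigma\in C$ the
corresponding smash product has a factor $D^{2}$. So $\kappa$ induces a homotopy
equivalence on the quotient.
\end{proof}

Apply Proposition~\ref{rigid} with $d=15$, $y=11$, $G=S^{1}*Y_{0}$ and
$G_{\sigma}=S^{1}*F_{\sigma}$, and fix a suitable $r$. So
$X=(S^{15})^{L_{0}\times[r]}$. Let $X^{\sigma}\supset X_{\sigma}$ be the subspace on
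which the coordinates outside $\sigma\times[r]$ lie in $S^{13}$, and let
$X^{\emptyset}=(S^{13})^{L_{0}\times[r]}$. For odd $k\geq1$ define
\begin{align*}
E&=(X^{\emptyset}\times Y)\cup\bigcup_{\sigma}X^{\sigma}\times F_{\sigma}
   \ \subset\ X\times U,\\
\E_{k}&=(X\times U\times S^{k})\cup(E\times S^{k+2})
   \ \subset\ X\times U\times S^{k+2}.
\end{align*}
Define $E'$ and $\E'_{k}$ in the same way using the $F'_{\sigma}$.

\begin{proposition}\label{pair}
These spaces have the following properties:
\begin{enumerate}
\item $\E_{k}\simeq\E'_{k}$ for all large odd $k$;
\item there are $14$-connected maps from $S^{3}\vee S^{11}\vee S^{12}$ to
 $\E_{1}$ and to $\E'_{1}$;
\item $S^{11}$ is a wedge summand of $\E'_{1}$;
\item no map $\E_{1}\to X\vee S^{11}$ whose component in $X$ is homotopic to the
 projection is onto in $H_{11}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widehat{E}=\bigcup|\sigma|\times X^{\sigma}\times F_{\sigma}$. The pushout of
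\begin{equation}\label{pushout}
X^{\emptyset}\times Y\xleftarrow{\ 1\times\gamma\ }X^{\emptyset}\times Z
  \hookrightarrow\widehat{E}
\end{equation}
maps onto $E$. Each point preimage is a point, or a union of simplices with a
common nonempty face. So this map is a homotopy equivalence, and it commutes with
the projections to $X$. The same holds for $E'$, with $\gamma'$ in place of
$\gamma$.

For any space $p\colon H\to X$ over $X$, let $\Psi_{k}(H)$ be obtained by gluing
$H\times S^{k+2}$ to $X\times U\times S^{k}$ along the map $(p,*)\times1$ on
$H\times S^{k}$. As $Y\to U$ is null homotopic, $\E_{k}\simeq\Psi_{k}(E)$ and
$\E'_{k}\simeq\Psi_{k}(E')$, compatibly with the projections to $X$. The functor
$\Psi_{k}$ preserves homotopy pushouts. Writing $S^{k+2}=S^{k}*S^{1}$ gives
\begin{equation}\label{join}
\Psi_{k}(X^{\emptyset}\times F)=(X\times U\times S^{k})
 \cup_{X^{\emptyset}\times S^{k}}
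 \big(X^{\emptyset}\times(S^{k}*(S^{1}\times F))\big).
\end{equation}

For part (a), Lemma~\ref{gamma} implies that $1\times\gamma$ and $1\times\gamma'$
are stably homotopic as maps $S^{1}\times Z\to S^{1}\times Y$. So their joins with
$S^{k}$ are homotopic for large $k$. The target $S^{k}*(S^{1}\times Y)$ is
$(k+1)$-connected, so the homotopy can be taken relative to $S^{k}$. By
(\ref{join}), applying $\Psi_{k}$ to the two versions of (\ref{pushout}) gives
homotopy equivalent homotopy pushouts.

For part (b), the inclusion $*\times Y\to E$ is $12$-connected, so
$\Psi_{1}(*\times Y)\to\Psi_{1}(E)$ is $14$-connected. Also $X\times U$ is
$14$-connected. Hence the inclusion of
$S^{1}*(S^{1}\times Y_{0})\simeq S^{3}\vee S^{11}\vee S^{12}$ in $\Psi_{1}(E)$ is
$14$-connected. The same applies to $E'$.

For part (c), replace $\gamma'$ by the constant map. Then
$E'\simeq E''\cup_{X^{\emptyset}}(X^{\emptyset}\times Y)$ for a space $E''$ over $X$.
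There is a decomposition $S^{1}*(S^{1}\times Y)\simeq S^{3}\vee S^{11}\vee H$ in
which $S^{3}$ is $S^{1}*(S^{1}\times*)$. So by (\ref{join}), $\E'_{1}$ is the
homotopy pushout of
\[\Psi_{1}(E'')\longleftarrow X^{\emptyset}\longrightarrow
  X^{\emptyset}\times(S^{11}\vee H).\]
The left map factors through the null homotopic inclusion $X^{\emptyset}\to X$.
Therefore $\E'_{1}\simeq\Psi_{1}(E'')\vee(X^{\emptyset}_{+}\wedge(S^{11}\vee H))$,
which has $S^{11}$ as a wedge summand.

For part (d), the inclusions $S^{1}*F=S^{1}*(1\times F)\subset S^{1}*(S^{1}\times F)$
give a map
\[(*\times G)\cup\bigcup_{\sigma}X_{\sigma}\times G_{\sigma}
  \longrightarrow\Psi_{1}(E)\]
over $X$. By the proof of (b), its restriction to $G\simeq S^{11}$ is an
isomorphism on $H_{11}$. A map as in (d) which is onto in $H_{11}$ would therefore
induce a homotopy equivalence $G\to S^{11}$. Then Proposition~\ref{rigid} would
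show that $\bigcup|\sigma|\times(S^{1}*F_{\sigma})\to S^{1}*Y_{0}$ is null
homotopic. Since $|L|$ is contractible, this map is $\Sigma^{2}\gamma$ up to
homotopy equivalences. This contradicts Lemma~\ref{gamma}.
\end{proof}

We realize these spaces using Murai's balls \cite{Mu}. Write
$X\times U\times S^{3}=\prod_{i=1}^{p}S^{2c_{i}+1}$, so that $c_{p}=1$. The tuples
$\alpha$ with $\prod S^{2\alpha_{i}+1}\subseteq\E_{1}$ form a proper order ideal in
$\prod\{0,\ldots,c_{i}\}$, and $\E_{1}$ is the union of these products. Let $\B$ be
the complex on the vertices $(i,j)$, $0\leq j\leq c_{i}$, whose facets are the
complements of the sets $\{(i,\alpha_{i})\mid1\leq i\leq p\}$ for $\alpha$ in this
ideal. By \cite[Lemma 1.4]{Mu}, the complex so associated to any nonempty proper
order ideal is a shellable ball, and hence a PL ball.

Because the tuples form an order ideal,
\[\Z_{\B}=\bigcup_{\alpha}\prod_{i}
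  \big(S^{2\alpha_{i}+1}\times(D^{2})^{c_{i}-\alpha_{i}}\big),\qquad
  S^{2j+1}=\partial(D^{2})^{j+1}.\]
The inclusion of $\E_{1}$ is a homotopy equivalence on each of these products and
on their intersections. So $\Z_{\B}\simeq\E_{1}$.

Let $v=(p,0)$. Let $\Z^{(k)}_{\B}$ be obtained by using $(D^{k+1},S^{k})$ in place
of $(D^{2},S^{1})$ at $v$. This is the moment-angle complex of an iterated
simplicial wedge of $\B$. It is a codimension zero submanifold of
$X\times U\times S^{k+2}$, and the same argument gives
$\Z^{(k)}_{\B}\simeq\E_{k}$. Also $\Z_{\B-v}\simeq X\times U$. Define $\B'$, on the
same vertices, from $\E'_{1}$.

\section{Panov's problem}\label{sec:panov}

\begin{proof}[Proof of Theorem~\ref{positive}]
Use the notation of Sections~\ref{sec:deletion} and~\ref{sec:top}, and let
$P_{j}=P(\mu_{j})$. Propositions~\ref{model} and~\ref{diagonal} give a homotopy
equivalence $h\colon P_{1}\#\cdots\#P_{s}\to M$ which identifies
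$\bigvee\Sigma A_{j}$ with $W$. Extend each pinch map
$\Sigma A_{j}\vee\Sigma B_{j}\to\Sigma A_{j}$ over $P_{j}$. The resulting map
$\#P_{j}\to W$ agrees up to homotopy with $e_{v}h$ away from the top cell. After
changing $h$ on the top cell by an element of $\pi_{N}(W)$, the two maps are
homotopic. Thus $(V,M)$ is homotopy equivalent to the boundary connected sum of
the mapping cylinder pairs $(\Sigma A_{j},P_{j})$.

Over any field, the cohomology of $M$ in degrees strictly between $0$ and $N$ is
the orthogonal sum of that of the $P_{j}$. The subspace
$\widetilde{H}^{*}(W)=\bigoplus\widetilde{H}^{*}(\Sigma A_{j})$ is its own orthogonal
complement. So the same holds in each summand, and each $(\Sigma A_{j},P_{j})$ is
a Poincar\'e pair. By Theorem~\ref{split}, $V$ is a boundary connected sum of
manifolds $V_{j}$ with $(V_{j},\partial V_{j})\simeq(\Sigma A_{j},P_{j})$. These
embed in $\mathbb{R}^{N+1}$ by Lemma~\ref{embed}. This proves (a). Part (b)
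follows because $f$ corresponds to the inclusions of the $\Sigma A_{j}$.

For (c), apply (a) to $W\simeq\bigvee\zh_{I}$. Put $b=|\bar{I}|\geq2$. By
(\ref{range}) for $\bar{I}$ and duality, $\zh_{I}$ is $(N-2b)$-connected and has
dimension at most $N-b-1$. Since
\[2(N-b-1)-(N-2b)+1=N-1,\]
Theorem~\ref{wall} identifies the corresponding thickening with
$\N^{N+1}(\zh_{I})$. The remaining subsets $I$ contribute copies of $S^{N}$.

For (d), apply (a) to $K'$ and the decomposition
$\Z_{K'-v'}\simeq\bigvee\zh_{I}$ coming from $K$. By Theorem~\ref{wall} the
connected summands are those in (c). For polytopal spheres, use the smooth model
for $V$ described after Lemma~\ref{embed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{neighbourly}]
Every nonempty $K_{I}$ is $(k-2)$-connected. By duality, for
$\emptyset\neq I\subseteq[m]-\{v\}$ the space $\zh_{I}$ has cells only in
dimensions $|I|+k$ to $|I|+n-k$. Apply Lemma~\ref{support} to $W$. The terms with
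$j\geq2$ contribute to $\widetilde{H}_{*}(T_{I})$ only in degrees at least
$|I|+2k-1$. So $T_{I}\to W\to\zh_{I}$ is $(|I|+2k-1)$-connected. As
$n-k\leq2k-1$, it has a right homotopy inverse. These inverses give a homology
isomorphism $\bigvee\zh_{I}\to W$, so $W$ is a suspension.

If $n=2k+1$, each $\zh_{I}$ has cells in two consecutive dimensions, so it is a
wedge of spheres and Moore spaces. Now apply Theorem~\ref{positive}(a) and
Theorem~\ref{wall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
Use the notation of Section~\ref{sec:unions}. Let $e$ be twice the number of
vertices of $\B$. Choose an odd $k>e+1$ with $\E_{k}\simeq\E'_{k}$, and then choose
$\ell$ with $2\ell>k+e+12$. Define
\[K=\partial(\B*\Delta^{\ell-1}),\qquad
  M_{k}=\partial(\Z^{(k)}_{\B}\times D^{2\ell}),\]
and define $K'$ and $M'_{k}$ from $\B'$. Then
$\zk=\partial(\Z_{\B}\times D^{2\ell})$. A product of spheres and an interval embeds
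in Euclidean space in codimension zero. So $\Z^{(k)}_{\B}\times D^{2\ell}$ and
$\Z^{(k)}_{\B'}\times D^{2\ell}$ are thickenings of $\E_{k}$ to which
Theorem~\ref{wall} applies. Hence $M_{k}\cong M'_{k}$.

Give each of $D^{2}$, $D^{k+1}$ and $D^{2\ell}$ the cell structure with three
cells, and give $M_{k}$ the induced product cells. The subcomplex on which the
coordinate at $v$ is the basepoint is $\Z_{K-v}$, and it is a retract. Its cells
have dimensions in
\[\mathcal{D}=[0,e]\cup[2\ell-1,2\ell+e].\]
The other cells have dimensions in $[k,k+e]\cup[k+2\ell-1,\infty)$, which is
disjoint from $\mathcal{D}$. So $H_{*}(\Z_{K-v})$ is exactly the part of
$H_{*}(M_{k})$ in the degrees $\mathcal{D}$, and similarly for $K'$. Thus
\[\Z_{K-v}\longrightarrow M_{k}\cong M'_{k}\longrightarrow\Z_{K'-v}\]
is a homology isomorphism of simply-connected spaces, and so a homotopy
equivalence.

By Proposition~\ref{pair}(c), $\Z_{\B'}\simeq S^{11}\vee H$ for some finite complex
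$H$. By Theorem~\ref{wall}, $\Z_{\B'}\times D^{2\ell}$ is the boundary connected sum
of $S^{11}\times D^{N-10}$ and $\N^{N+1}(H)$. This proves (b).

To finish (a), put $W'=\Z_{K'-v}$. The inclusions $\Z_{\B'}\to\Z_{K'}$ and
$\Z_{\B'-v}\to W'$ are $(2\ell-2)$-connected. So $H^{11}(\Z_{K'})=\mathbb{Z}$ by
Proposition~\ref{pair}(b), while $H^{11}(W')=0$. The generator therefore has
support containing $v$, and by duality $H_{N-11}(W')=H_{N-11}(\Z_{K'})=\mathbb{Z}$.
By (b), the punctured $\Z_{K'}$ has the form $S^{N-11}\vee H'$. It contains $W'$ as
a retract; let $i$ be the inclusion and $g$ the retraction. The restriction $a$ of
$g$ to $S^{N-11}$ generates $H_{N-11}(W')$. So we may change the wedge
decomposition to make $ia$ the inclusion of $S^{N-11}$. Then $i$ induces a map
$\bar{\imath}$ from the cofibre $C_{a}$ to $H'$, and
$(a,g\bar{\imath})\colon S^{N-11}\vee C_{a}\to W'$ is a homology isomorphism.

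For (c), suppose that $\zk\simeq(S^{11}\times S^{N-11})\#M''$, and let $H''$ be the
punctured $M''$. The map $H''\vee S^{11}\to\zk$ is $(N-12)$-connected and
$\dim\Z_{\B}<N-12$. So the inclusion $\Z_{\B}\to\zk$ lifts to a map
$\lambda\colon\Z_{\B}\to H''\vee S^{11}$, which is an isomorphism on $H_{11}$. Let
$\rho$ be the projection $\zk\to\Z_{\B}\to X$. Its restriction to $S^{11}$ is null
homotopic, because $X$ is $14$-connected. Hence
\[\E_{1}\simeq\Z_{\B}\xrightarrow{\ \lambda\ }H''\vee S^{11}
  \xrightarrow{\ \rho\vee1\ }X\vee S^{11}\]
is onto in $H_{11}$, and its component in $X$ is homotopic to the projection. This
contradicts Proposition~\ref{pair}(d).
\end{proof}

We close by returning to stacked spheres. When each $X_{j}$ is a sphere, the maps
$\mu_{j}$ have degree $\pm1$ and each $P_{j}$ is a product of two spheres. So, up
to homotopy equivalences, $f$ is the inclusion of one factor from each product.
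This gives a space level version of the cohomological comparison at the end of
\cite{Th}. Theorem~\ref{negative} shows that no such description exists for a
general sphere. Its examples are PL spheres, and we do not know whether they can
be chosen to be polytopal.

\end{document}
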